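\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\met}{\operatorname{d}}
\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Sharp stability for generalized persistence modules}
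\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The inverse-image stability theorem of Bubenik, de Silva and Scott bounds the interleaving distance between two persistence modules by the distance between the functions that produce them. In positive homological degree we replace this bound by a necessary and sufficient condition, valid over any field and for any family of subsets of a metric space of at most continuum cardinality. We then settle Lesnick's universality conjecture: on $n$-parameter modules, the interleaving distance is the largest stable distance if and only if the field is prime and the degree is positive. In every other case it is not within a constant factor of the largest. The same constructions disprove Bjerkevik's conjecture on upset-decomposable modules, and show that the interleaving distance is NP-hard to approximate within any constant factor.
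\end{abstract}

\maketitle

\section*{Introduction}

A stability theorem says that nearby data have nearby invariants. It does not say that the invariants are being compared well, since a distance that vanishes identically is perfectly stable. One would like to know the largest distance for which the theorem is true.

The stability of persistence diagrams is due to Cohen-Steiner, Edelsbrunner and Harer~\cite{CEH}. Bubenik, de Silva and Scott~\cite{BdSS} isolated its `soft' part and proved it for functions into an arbitrary metric space, with the interleaving distance as the measure of comparison.

Converse results began with d'Amico, Frosini and Landi~\cite{dFL}, who treated degree zero in one parameter. The central one is due to Lesnick~\cite{Les}. For sublevelset persistence in $n$ parameters, he proved that the interleaving distance is \emph{universal}, that is, the largest stable distance, provided that the coefficient field is prime and the homological degree is positive. He conjectured that both hypotheses can be dropped, and asked whether universality extends to other settings, among them that of~\cite{BdSS}. The recent survey~\cite{BBS} lists non-prime fields and other settings as open.

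We answer both questions. The converse extends to the setting of~\cite{BdSS}, and once it is correctly formulated it needs no closure condition on the indexing poset. The conjecture, however, is false in every case that Lesnick's theorem does not cover, and by an unbounded factor. There are two separate reasons. Homology is always defined over the prime field, and interleavings over a larger field can be far cheaper than interleavings over the prime field. In degree zero, homology is the linearization of a diagram of sets, and linear isomorphisms can be far cheaper than bijections.

\medskip
{\bf Outline.}
Section~\ref{sec:prelim} fixes the language and states the main theorems. Section~\ref{sec:exact} proves the exact form of inverse-image stability. Section~\ref{sec:marked} reduces lower bounds for the universal distance to questions of linear algebra. These questions are answered in Section~\ref{sec:fields} for non-prime fields and in Section~\ref{sec:zero} for degree zero.

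\section{Stability and Universality}
\label{sec:prelim}

\subsection{Inverse-image modules}
We recall the framework of~\cite{BdSS}. Let $(M,d_M)$ be a metric space and let $\cat P$ be a poset of nonempty subsets of~$M$. A \emph{module} is a functor on~$\cat P$, with values in vector spaces unless we say otherwise. It is \emph{pfd} if these spaces are finite-dimensional.

\begin{itemize}
\item A \emph{translation} is a monotone map $\Gamma:\cat P\to\cat P$ with $A\subseteq\Gamma A$ for all~$A$. Its size is $\omega_\Gamma=\sup_A\sup_{b\in\Gamma A}\inf_{a\in A}d_M(a,b)$.
\item A \emph{$(\Gamma,\Lambda)$-interleaving} is a pair of natural transformations $U\Rightarrow U'\Gamma$ and $U'\Rightarrow U\Lambda$ whose two composites are structure maps. The \emph{interleaving distance} $\met(U,U')$ is the infimum of $\max(\omega_\Gamma,\omega_\Lambda)$ over all interleavings.
\item Let $\hat A^\eps$ be the set of points within distance~$\eps$ of some point of~$A$. The poset \emph{has enough translations} if, whenever $0\le\eps<\eta$, some $\Gamma$ with $\omega_\Gamma\le\eta$ satisfies $\hat A^\eps\subseteq\Gamma A$ for all~$A$.
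\end{itemize}

Let $X$ be a topological space. As in~\cite{BdSS}, functions $f,g:X\to M$ need not be continuous, and $\met_\infty(f,g)=\sup_x d_M(f(x),g(x))$. For a functor $H$ on topological spaces, write $H(f)$ for the module $A\mapsto H(f^{-1}A)$. The inverse-image stability theorem \cite[Section~3.2]{BdSS} states that if $\cat P$ has enough translations then
\begin{equation}\label{eq:bds}
\met(H(f),H(g))\le\met_\infty(f,g).
\end{equation}

The basic example is $M=\R^n$ with the $\ell^\infty$ metric and $\cat P$ the poset of closed lower quadrants, which we identify with $\cat R^n=(\R^n,\le)$. Here $\met$ is the usual distance, defined by \emph{$\eps$-interleavings} for the translations $a\mapsto a+\eps\one$, where $\one=(1,\dots,1)$. If $\met_\infty(f,g)\le\eps$ then $H(f)$ and $H(g)$ are $\eps$-interleaved.

\subsection{The universal distance}
Fix a field~$k$, with prime field~$k_0$, and a degree $i\ge0$. Write $H_i(f;k)$ for the module obtained from singular homology. Modules isomorphic to one of these are \emph{realizable}. We denote extension of scalars by a subscript, so that
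\begin{equation}\label{eq:uct}
H_i(f;k)\cong H_i(f;k_0)_k.
\end{equation}

An extended pseudometric on isomorphism classes of realizable modules is \emph{stable} if it satisfies~\eqref{eq:bds} for $H=H_i(\,\cdot\,;k)$. A \emph{chain} from $U$ to~$U'$ is a finite list of pairs $f_s,g_s:X_s\to M$, for $1\le s\le r$, with
\[
U\cong H_i(f_1;k),\qquad H_i(g_s;k)\cong H_i(f_{s+1};k),\qquad H_i(g_r;k)\cong U'.
\]
Its length is $\sum_s\met_\infty(f_s,g_s)$. Let $\delta_i(U,U')$ be the infimum of these lengths. By the triangle inequality, $\delta_i$ is the largest stable pseudometric. Following~\cite{Les}, we call $\met$ \emph{$i$-universal} if $\met=\delta_i$ on realizable modules.

\subsection{Main results}
The first theorem uses a variant of interleaving, called \emph{coupling}, that makes no reference to translations (Definition~\ref{def:coupled}). We write $\cont=2^{\aleph_0}$; every separable metric space has at most $\cont$ points.

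\begin{theorem*}[exact stability, \ref{thm:exact}]
Let $|M|\le\cont$ and $i\ge1$, and let $\cat P$ and $k$ be arbitrary. Two modules arise from functions $f,g$ with $\met_\infty(f,g)\le\eps$ if and only if they are scalar extensions of $\eps$-coupled $k_0$-modules.
\end{theorem*}

When $\cat P$ has enough translations, it follows that \eqref{eq:bds} is optimal over prime fields. Over any field, the optimal bound for pfd modules is the interleaving distance computed over~$k_0$ (Corollary~\ref{cor:optimal}). The next theorem shows that this is a real improvement on~\eqref{eq:bds}.

\begin{theorem*}[universality, \ref{thm:main}]
Let $n\ge1$ and $i\ge0$. The interleaving distance on $k$-modules over~$\cat R^n$ is $i$-universal if and only if $k$ is prime and $i\ge1$. In all other cases, for every~$C$ there are realizable modules with
\[
\met(U,U')\le1\quad\text{and}\quad\delta_i(U,U')\ge C.
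\]
\end{theorem*}

The `if' direction is Lesnick's theorem. For $n\ge2$ our examples are pfd. They are finitely presented in degree zero, and also over fields such as $\F_4$, $\R$ and~$\mathbb C$. For $n=1$ they are not pfd, in keeping with the one-parameter universality theorem for pfd modules in~\cite{Les}.

The examples have two further consequences.
\begin{itemize}
\item Over any finite field, the interleaving distance on two-parameter modules is NP-hard to approximate within any constant factor (Corollary~\ref{cor:np}). Bjerkevik, Botnan and Kerber~\cite{BBK} proved this for factors less than~$3$.
\item The bottleneck distance between upset-decomposable modules is not bounded by a constant times their interleaving distance (Corollary~\ref{cor:upset}). Such a bound was conjectured by Bjerkevik~\cite{Bj25}; see also~\cite{ANSZ}.
\end{itemize}

\section{Exact stability}
\label{sec:exact}

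\subsection{Couplings}
Interleavings can be viewed as solutions of an extension problem~\cite{BdSN,BdSS2}. For inverse images there is a canonical such problem.

\begin{definition}\label{def:coupled}
Let $Y=\{(m_0,m_1)\in M\times M\mid d_M(m_0,m_1)\le\eps\}$. For $A\in\cat P$ and $s\in\{0,1\}$ put $Y_{(A,s)}=\{(m_0,m_1)\in Y\mid m_s\in A\}$. Let $\cat P_\eps$ be $\cat P\times\{0,1\}$, preordered by inclusion of these sets. Explicitly,
\[
(A,s)\le(B,s)\iff A\subseteq B,\qquad (A,s)\le(B,1-s)\iff\hat A^\eps\subseteq B.
\]
Modules $U,U'$, in any category, are \emph{$\eps$-coupled} if some functor on $\cat P_\eps$ restricts, up to isomorphism, to $U$ on $\cat P\times\{0\}$ and to $U'$ on $\cat P\times\{1\}$.
\end{definition}

\begin{proposition}\label{prop:coupled}
\leavevmode
\begin{enumerate}
\item If $\met_\infty(f,g)\le\eps$ then $H(f),H(g)$ are $\eps$-coupled, for any functor~$H$.
\item If $U,U'$ are $\eps$-coupled and $\cat P$ has enough translations then $\met(U,U')\le\eps$.
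\item If $\met(U,U')<\eps$ then $U,U'$ are $\eps$-coupled.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The function $h=(f,g)$ takes values in~$Y$. Use the functor $q\mapsto H(h^{-1}Y_q)$.

(2) Given $\eta>\eps$, take $\Gamma$ as in the definition of enough translations. The relations $(A,s)\le(\Gamma A,1-s)$ give a $(\Gamma,\Gamma)$-interleaving, by functoriality.

(3) Take a $(\Gamma,\Lambda)$-interleaving with $\omega_\Gamma,\omega_\Lambda<\eps$, so that $\Gamma A$ and $\Lambda A$ lie in~$\hat A^\eps$. To a relation $(A,0)\le(B,1)$ assign the composite $U(A)\to U'(\Gamma A)\to U'(B)$, and symmetrically. Naturality makes these maps compatible with the structure maps on either side. For $(A,0)\le(B,1)\le(A',0)$, naturality rewrites the composite as $U(A)\to U'(\Gamma A)\to U(\Lambda\Gamma A)\to U(A')$, which is a structure map. The remaining case is symmetric.
\end{proof}

Parts (1) and~(2) recover~\eqref{eq:bds}. Part~(1) is what survives with no hypothesis on~$\cat P$.

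\subsection{Realization}
For quadrants, modules are realized by attaching each cell at the corner of a quadrant~\cite{CZ,Les}. A general subset has no corner. We get around this with Bernstein's construction of sets that meet every Cantor set.

\begin{lemma}\label{lem:realize}
Let $(Y_q)_{q\in\cat Q}$ be nonempty subsets of a set~$Y$ with $|Y|\le\cont$, where $\cat Q$ is preordered by inclusion. Let $W$ be a $k_0$-module over~$\cat Q$, and let $i\ge1$. There are a space~$X$ and a function $h:X\to Y$ such that $H_i(h^{-1}Y_q;k_0)\cong W(q)$, naturally in~$q$.
\end{lemma}

\begin{proof}
Let $\mathcal K(q)$ be the functorial simplicial Eilenberg--Mac\,Lane space $K(W(q),i)$. By the Hurewicz and universal coefficient theorems,
\[
H_i(\mathcal K(q);k_0)\cong W(q)\otimes_\Z k_0\cong W(q),
\]
the last step because $k_0$ is prime. Let $Z$ be the geometric realization of the homotopy colimit of~$\mathcal K$~\cite[Chapter~XII]{BK}. An $m$-simplex is a chain $q_0\le\dots\le q_m$ together with an $m$-simplex of~$\mathcal K(q_0)$. We call $q_m$ its \emph{label}. The cells with label at most~$q$ form a subcomplex~$Z_q$. This is the homotopy colimit over a category with terminal object~$q$, so the natural map $Z_q\to|\mathcal K(q)|$ is a weak equivalence.

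Put $X=Z\times[0,1]$. For each open cell~$c$, with label~$p$, choose $h:c\times[0,1]\to Y_p$ so that it takes every value in~$Y_p$ on every Cantor subset. This is possible by transfinite induction: there are $\cont$ pairs consisting of a Cantor subset and a value, and each Cantor subset has $\cont$ points, so we may choose a new point for each pair.

The set $h^{-1}Y_q$ contains the closed set $Z_q\times[0,1]$. We claim that any path in $h^{-1}Y_q$ which is not contained in this closed set is constant. If not, it has a nonconstant subpath that avoids $Z_q\times[0,1]$. The image of the subpath is compact and uncountable. It meets only finitely many of the sets $c\times[0,1]$, so it meets one of them, with label $p\not\le q$, in an uncountable relatively closed set. That set contains a Cantor set. Hence $h$ takes every value of $Y_p$ on the path, and $Y_p\subseteq Y_q$, a contradiction.

Thus the path components of $h^{-1}Y_q$ are those of $Z_q\times[0,1]$ together with single points. The latter have no homology in degree $i\ge1$.
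\end{proof}

For $\cat Q=\cat R^n$ we may simply take $X=Z$ and let $h$ send each open cell to its label, so that $h^{-1}Y_q=Z_q$. This works for any diagram~$\mathcal K$, in particular a discrete one. Therefore
\begin{equation}\label{eq:sets}
\text{the linearization $k[S]$ of any $S:\cat R^n\to\cat{Set}$ is realizable in degree $0$.}
\end{equation}

\begin{theorem}[exact stability]\label{thm:exact}
Let $|M|\le\cont$, $i\ge1$ and $\eps\ge0$. For $k$-modules $U,U'$ over any poset $\cat P$ of nonempty subsets of~$M$, the following are equivalent.
\begin{enumerate}
\item There are $f,g:X\to M$ with $\met_\infty(f,g)\le\eps$, $H_i(f;k)\cong U$ and $H_i(g;k)\cong U'$.
\item There are $\eps$-coupled $k_0$-modules $W,W'$ with $W_k\cong U$ and $W'_k\cong U'$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:coupled}(1) and~\eqref{eq:uct} show that (1) implies~(2). Conversely, apply Lemma~\ref{lem:realize} to the functor on $\cat P_\eps$ that couples $W$ and~$W'$, and let $f,g$ be the two coordinates of~$h$.
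\end{proof}

\begin{remark*}
The cardinality bound is needed. A singular chain involves at most $\cont$ points, so if $|M|>\cont$ then a nonzero module over all nonempty subsets of~$M$, supported only at $M$ itself, is not realizable. Only the symmetry of $d_M$ and $d_M(m,m)=0$ were used. So the theorem also covers the Lawvere metrics of~\cite{BdSS}, after replacing $d_M$ by $\max(d_M(m,m'),d_M(m',m))$, which does not change~$\met_\infty$.
\end{remark*}

\subsection{Descent}
To turn Theorem~\ref{thm:exact} into a metric, we need a pfd version of the Noether--Deuring theorem. We use the theorem of Botnan and Crawley-Boevey~\cite[Theorem~1.1]{BCB} that a pfd module over a small category is a direct sum of indecomposables with local endomorphism rings.

\begin{lemma}\label{lem:descent}
Let $K\subseteq L$ be fields and let $U,U'$ be pfd $K$-modules over a preordered set. If $U_L\cong U'_L$ then $U\cong U'$.
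\end{lemma}

\begin{proof}
Fix an indecomposable pfd $K$-module~$I$ and an index~$a$ with $I(a)\ne0$. For any $K$-module~$W$, let $T(W)\subseteq W(a)$ be the sum of the images of $I(a)$ under all morphisms $I\to W$. Let $T'(W)$ be the sum over those morphisms that have no left inverse.

Both constructions commute with direct sums. Indeed, a morphism into a direct sum has finitely many nonzero components at~$a$, and if it has no left inverse then neither has any component. Regarding $U_L$ as a direct sum of copies of~$U$, we find $T(U_L)=T(U)\otimes L$ and $T'(U_L)=T'(U)\otimes L$. So $\dim_K T(U)/T'(U)$ depends only on the isomorphism class of~$U_L$.

An indecomposable summand of~$U$ not isomorphic to~$I$ contributes zero to this dimension. A summand isomorphic to~$I$ contributes $\dim_K I(a)/\mathfrak m I(a)$, where $\mathfrak m$ is the radical of $\operatorname{End}I$. This is positive by Nakayama's lemma. Hence $U_L$ determines the multiplicity of each~$I$ in~$U$.
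\end{proof}

\begin{corollary}[the optimal bound]\label{cor:optimal}
Let $|M|\le\cont$ and $i\ge1$, and suppose $\cat P$ has enough translations. Let $W,W'$ be $k_0$-modules. If $k=k_0$, or if $W,W'$ are pfd, then
\[
\met(W,W')=\inf\{\met_\infty(f,g)\mid H_i(f;k)\cong W_k,\ H_i(g;k)\cong W'_k\}.
\]
Thus $\met$ is $i$-universal when $k$ is prime. For arbitrary~$k$, the largest stable pseudometric on realizable pfd modules is $(W_k,W'_k)\mapsto\met(W,W')$.
\end{corollary}

\begin{proof}
Proposition~\ref{prop:coupled}(3) and Theorem~\ref{thm:exact} give `$\ge$'. For $f,g$ as on the right, Lemma~\ref{lem:descent} gives $H_i(f;k_0)\cong W$ and $H_i(g;k_0)\cong W'$, so \eqref{eq:bds} gives~`$\le$'. The displayed infimum is therefore a stable pseudometric, and it visibly dominates every other one.
\end{proof}

\section{Marked spaces}
\label{sec:marked}

A chain may pass through modules that are nothing like its endpoints. To bound its length from below, we extract from every module a simpler object that can be followed along the chain.

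\subsection{Definitions}
A \emph{marked space} over a field~$K$ is a vector space~$V$ with subspaces $V^j_t$, the \emph{marks}, where $j$ runs over a countable set~$J$ and $V^j_t$ increases with $t\in\R$. An \emph{$\eps$-isomorphism} is a linear bijection $\varphi:V\to V'$ such that
\[
\varphi(V^j_t)\subseteq V'^j_{t+\eps},\qquad\varphi^{-1}(V'^j_t)\subseteq V^j_{t+\eps}\qquad\text{for all $j,t$.}
\]
Under composition the parameters add. We call a marked space:
\begin{itemize}
\item \emph{admissible}, if the marks are finite-dimensional, span~$V$, and vanish for $t<0$;
\item \emph{finite}, if moreover $J$ is finite, $V^j_t=V^j_{\lfloor t\rfloor}$, and $V^j_D=V$ for all~$j$, for some integer $D\ge1$;
\item \emph{based}, if it comes with a basis such that each mark is spanned by basis vectors. The \emph{heights} of a basis vector~$x$ are then $h_j(x)=\inf\{t\mid x\in V^j_t\}$.
\end{itemize}

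\subsection{Encoding}
For $n\ge2$ we place the marks along an antidiagonal, in the manner of the staircase modules of~\cite{BB,BBK}. For $n=1$ we use birth and merging times as the two coordinates.

\begin{proposition}\label{prop:encode}
Fix $n\ge1$ and~$J$. There are constructions $\Phi$, from admissible marked spaces to modules over~$\cat R^n$, and $\Psi$, from all modules over~$\cat R^n$ to marked spaces, with these properties.
\begin{enumerate}
\item $\Phi$ takes $\eps$-isomorphisms to $\eps$-interleavings, and $\Psi$ does the reverse.
\item $\Psi\Phi V\cong V$, and both constructions commute with extension of scalars.
\item If $V$ is based then $\Phi V\cong K[S]$ for some $S:\cat R^n\to\cat{Set}$. For any such functor~$S$, the space $\Psi K[S]$ is based, with basis $\colim S$. An $\eps$-interleaving of set-valued modules induces an $\eps$-isomorphism that takes basis to basis.
\item If $n\ge2$ then $\Phi V$ is pfd.
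\end{enumerate}
For $n\ge2$ and finite marked spaces with a given~$D$, there is a variant of $\Phi,\Psi$ with the same properties for which $\Phi V$ is finitely presented.
\end{proposition}

\begin{proof}
In each case the vector space underlying $\Psi U$ is $\colim U$. Choose a sequence $c(1),c(2),\dots$ in~$J$ that takes every value infinitely often.

\emph{The case $n\ge2$.} Let $p_l=(l^2,-l^2,0,\dots,0)$. Writing $\min$ for the least coordinate, put
\[
(\Phi V)(a)=\sum_{l}V^{c(l)}_{\min(a-p_l)}\subseteq V,
\]
with inclusions as structure maps. Only terms with $l^2\le a_1$ can be nonzero, which gives~(4). Let $(\Psi U)^j_t$ consist of the vectors lying in the image of $U(p_l+t\one)$ for all sufficiently large $l\in c^{-1}(j)$. For fixed $t$ and large~$l$ we have $(\Phi V)(p_l+t\one)=V^{c(l)}_t$, so $\Psi\Phi V\cong V$.

\emph{The finite variant.} Number $J$ as $\{1,\dots,r\}$ and put $p_j=(jD,-jD,0,\dots,0)$. Let $(\Phi V)(a)=\sum_jV^j_{\min(a-p_j)}$, and let $(\Psi U)^j_t$ be the image of $U(p_j+t\one)$. Then $(\Phi V)(p_j+t\one)=V^j_t$: for $t<D$ the other terms vanish, and for $t\ge D$ both sides are~$V$. The module $\Phi V$ comes from a finitely generated $\Z^n$-graded module, so it is finitely presented.

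\emph{The case $n=1$.} Let $V_{[t]}$ be $V$ for $t\ge0$ and zero otherwise. Put
\[
(\Phi V)(t)=\Bigl(V_{[t]}\oplus\bigoplus_{l}V^{c(l)}_{t+l^2}\Bigr)\Big/
\bigl\langle\, y-\iota_l y\bigm| l\ge1,\ y\in V^{c(l)}_{t-l^2}\,\bigr\rangle,
\]
where $\iota_ly$ is the copy of $y$ in the $l$-th summand. The colimit is~$V$. For a module~$U$ and $y\in\colim U$, choose a representative~$\tilde y$. Declare $y\in(\Psi U)^j_t$ if, for all sufficiently large $l\in c^{-1}(j)$, the image of $\tilde y$ in $U(t+l^2)$ lies in the image of $U(t-l^2)$. Any two representatives eventually agree, so this is well defined.

To compute $\Psi\Phi V$, fix $t$ and take $l$ large. At time $t-l^2$ only the summands with $l'\ge l$ are present. At time $t+l^2$ only the relations with $l'\le l$ are present. For $l'=l$, both are given by $V^{c(l)}_t$. Comparing components, a vector $y\in V$ comes from time $t-l^2$ exactly when $y\in V^{c(l)}_t$. So again $\Psi\Phi V\cong V$.

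In all three cases, applying $\varphi^{\pm1}$ termwise gives the first half of~(1). An interleaving induces inverse maps on colimits and shifts the conditions defining~$\Psi$ by~$\eps$, which gives the second half. Clearly $\Phi$ commutes with scalar extension. So does~$\Psi$, since a finite sum $\sum y_\alpha\otimes\lambda_\alpha$ with $K$-independent $\lambda_\alpha$ satisfies the defining condition exactly when each $y_\alpha$ does.

For~(3), the formulas for $\Phi$ make sense for sets, with unions and identifications in place of sums and relations. In $K[S]$, images of structure maps are spanned by basis vectors, and representatives of distinct elements of $\colim S$ remain distinct. So a vector satisfies the condition defining $\Psi$ exactly when each basis vector in its support does. Finally, an interleaving of set-valued modules induces a bijection of colimits.
\end{proof}

\subsection{Lower bounds}

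\begin{proposition}\label{prop:lower-field}
Let $V,V'$ be admissible marked spaces over $k_0$ that are not $C$-isomorphic, and let $i\ge1$. Then $\delta_i((\Phi V)_k,(\Phi V')_k)\ge C$.
\end{proposition}

\begin{proof}
The two modules are realizable by Lemma~\ref{lem:realize}. Suppose a chain between them has length less than~$C$. Put $V_s=\Psi H_i(f_s;k_0)$ and $V'_s=\Psi H_i(g_s;k_0)$. These are $\met_\infty(f_s,g_s)$-isomorphic over~$k_0$. After extension to~$k$ we have $0$-isomorphisms
\begin{equation}\label{eq:links}
V\cong V_1,\qquad V'_s\cong V_{s+1},\qquad V'_r\cong V'.
\end{equation}
So each of these spaces becomes $C$-isomorphic to $V$ over~$k$. In particular its marks are finite-dimensional and span it.

Such a marked space defines a pfd module $F\mapsto\sum_{(j,t)\in F}V^j_t$ over the poset of finite subsets of $J\times\R$, and it is recovered from this module by taking the colimit. By Lemma~\ref{lem:descent}, the $0$-isomorphisms~\eqref{eq:links} exist over~$k_0$. Composing, we obtain a $C$-isomorphism $V\to V'$, a contradiction.
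\end{proof}

\begin{proposition}\label{prop:lower-zero}
Let $V,V'$ be finite based marked spaces over~$k$. Suppose that every bijection between their bases changes some height by more than~$C$. Then $\delta_0(\Phi V,\Phi V')\ge C$.
\end{proposition}

\begin{proof}
The two modules are realizable by~\eqref{eq:sets}. Suppose a chain has length less than~$C$. Since $H_0(f;k)=k[\pi_0(f)]$, the spaces $V_s=\Psi H_0(f_s;k)$ and $V_s'=\Psi H_0(g_s;k)$ are based. By stability for~$\pi_0$, some bijection between their bases changes heights by at most $\met_\infty(f_s,g_s)$. All of these spaces are $C$-isomorphic to~$V$, so they are finite-dimensional and all heights are finite.

Let $\varphi$ be one of the linear $0$-isomorphisms~\eqref{eq:links}. A nonzero term of $\det\varphi$ gives a bijection~$\beta$ of bases with $h_j(\beta x)\le h_j(x)$ for all $j,x$. The same argument for $\varphi^{-1}$ shows that the sum of the $j$-th heights is the same on both sides. So $\beta$ preserves heights. Composing all these bijections contradicts the hypothesis.
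\end{proof}

\section{Non-prime fields}
\label{sec:fields}

Let $R$ be a nonzero commutative $K$-algebra. For a field $L\supseteq K$, an \emph{$L$-point} of~$R$ is a $K$-algebra homomorphism $R\to L$. A point turns invertible matrices over~$R$ into invertible matrices over~$L$. We show that, conversely, any sufficiently uniform way of doing this over~$K$ yields a $K$-point. Throughout this section $C$ is an odd positive integer.

\subsection{Formulas and tests}
For an element or matrix $a$ over~$R$, write $a^{(p)}$ for its copy in the $p$-th factor of a tensor power of~$R$. For $a\in GL_N(R)$ put
\[
a^{\langle p\rangle}=a^{(1)}\,(a^{-1})^{(2)}\,a^{(3)}\cdots(a^{\pm1})^{(p)}\in M_N(R^{\otimes p}).
\]
For odd~$d$, a \emph{formula of degree~$d$} is a list $\xi=(\xi_1,\xi_3,\dots,\xi_d)$ of linear functionals $\xi_p:R^{\otimes p}\to K$. Its value at~$a$ is $\xi(a)=\sum_p\xi_p(a^{\langle p\rangle})\in M_N(K)$, the functionals being applied entrywise.

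Fix subspaces $1\in R_0\subseteq R_1\subseteq\dots\subseteq R_{2C}$ of~$R$ with $R_lR_l\subseteq R_{l+1}$, and a basis of $R_{2C}$ that contains a basis of each~$R_l$. Take basis elements $r_1,\dots,r_m$, with $1\le m\le2C$, and put $r_{m+1}=1$. Using matrix units $\mathsf e_{p,p'}$ with indices $0,\dots,m+1$, define
\[
n_+=\sum_{p\text{ odd}}r_p\,\mathsf e_{p-1,p},\qquad
n_-=\sum_{p\text{ even}}r_p\,\mathsf e_{p-1,p},\qquad
a=(1+n_+)(1+n_-).
\]
Since $n_\pm^2=0$, we have $a^{-1}=(1-n_-)(1-n_+)$. We call $a$ a \emph{test} of length~$m$. It has \emph{level~$l$} if every $r_p$ lies in~$R_l$. In that case, for $l<2C$, the entries of $a^{\pm1}$ lie in $R_{l+1}$.

The tests are a form of the Magnus expansion, and the spaces $I_m$ in the next proof are the usual noncommutative differential forms~\cite{CQ}.

\begin{lemma}\label{lem:character}
Suppose that $\xi,\zeta$ are formulas of degree at most~$C$, and that $\xi(a)\zeta(a^{-1})=1$ for every test~$a$. Then there is a linear map $\chi:R\to K$ with $\chi(1)=1$ and $\chi(rs)=\chi(r)\chi(s)$ for all $r,s\in R_0$.
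\end{lemma}

\begin{proof}
Let $\mu_p:R^{\otimes m}\to R^{\otimes(m-1)}$ multiply the factors $p$ and $p+1$. Let $I_m$ be the ideal $\bigcap_{p<m}\ker\mu_p$, so that $I_1=R$.

\emph{Step 1: choosing a level.} Let $d_l$ be the least degree of a formula that agrees with $\xi$ on all tests of level~$l$. Define $e_l$ likewise for $\zeta$ and the inverses of these tests. Both are nondecreasing in~$l$, and $d_l+e_l\in\{2,4,\dots,2C\}$. Comparing the $C+1$ levels $0,2,\dots,2C$, we find $l\le2C-2$ with $d_l=d_{l+2}=d$ and $e_l=e_{l+2}=e$. Replace $\xi,\zeta$ by formulas of degrees $d,e$ that agree with them at level $l+2$.

\emph{Step 2: the leading terms are nonzero.} We claim that $\xi_d$ does not vanish on $I_d\cap R_{l+1}^{\otimes d}$. For $d=1$ this holds because $\xi(a)\ne0$. For $d\ge3$, vanishing would mean that on $R_{l+1}^{\otimes d}$ we can write $\xi_d=\sum_p\lambda_p\mu_p$ for some functionals~$\lambda_p$. But $\mu_p(a^{\langle d\rangle})$ is $a^{\langle d-2\rangle}$ with a tensor factor~$1$ inserted. So at level~$l$ the formula $\xi$ would agree with one of degree $d-2$, contrary to $d_l=d$. The same applies to~$\zeta$. We may therefore choose
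\[
\alpha\in I_d\cap R_{l+1}^{\otimes d},\quad\beta\in I_e\cap R_{l+1}^{\otimes e}
\qquad\text{with}\qquad\xi_d(\alpha)=\zeta_e(\beta)=1.
\]

\emph{Step 3: their product vanishes.} Put $m=d+e$, and define a linear map $\theta$ on $R^{\otimes m}$ by
\[
\theta(r_1\otimes\dots\otimes r_m)=r_1^{(1)}\prod_{p=2}^m\bigl(r_p^{(p)}-r_p^{(p-1)}\bigr).
\]
Expand the product. One term is the identity. In any other term, let $p$ be the first index at which $r_p^{(p-1)}$ is chosen. Then $r_{p-1}$ and $r_p$ occupy the same tensor factor, so the term factors through~$\mu_{p-1}$. Hence $\theta$ is the identity on~$I_m$.

Let $a$ be a test of length~$m$ and level $l+2$. Since products such as $n_-^{(1)}n_-^{(2)}$ vanish,
\[
a^{\langle p\rangle}=(1+n_+^{(1)})\,(1+n_-^{(1)}-n_-^{(2)})\,(1-n_+^{(2)}+n_+^{(3)})\cdots
\]
is a product of $p+1$ matrices, each differing from the identity only on the superdiagonal. Its $(0,m+1)$ entry is therefore zero for $p<m$. For $p=m$ it is $\pm\theta(r_1\otimes\dots\otimes r_m)$. Now take the $(0,m+1)$ entry of the equation
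\[
1=\xi(a)\zeta(a^{-1})=\sum_{p,p'}(\xi_p\otimes\zeta_{p'})(a^{\langle p+p'\rangle}).
\]
It says that $(\xi_d\otimes\zeta_e)\,\theta(r_1\otimes\dots\otimes r_m)=0$. By multilinearity, $\xi_d\otimes\zeta_e$ vanishes on $I_m\cap R_{l+2}^{\otimes m}$.

\emph{Step 4: the functional.} Let $\alpha r$ denote multiplication of the last factor of $\alpha$ by~$r$, and $s\beta$ multiplication of the first factor of $\beta$ by~$s$. Put $\chi(r)=\xi_d(\alpha r)$, so $\chi(1)=1$. For $r,s\in R_0$, the element $\alpha r\otimes s\beta-\alpha rs\otimes\beta$ lies in $I_m\cap R_{l+2}^{\otimes m}$. Step~3 gives $\chi(r)\zeta_e(s\beta)=\chi(rs)$. Taking $r=1$ shows that $\zeta_e(s\beta)=\chi(s)$, and the lemma follows.
\end{proof}

\subsection{From algebras to marked spaces}

\begin{theorem}\label{thm:gap}
Suppose that $R$ has at most countable dimension over~$K$. There are admissible marked spaces $V,V'$ over~$K$ such that:
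\begin{enumerate}
\item if $R$ has an $L$-point, then $V_L,V'_L$ are $1$-isomorphic;
\item if $V,V'$ are $C$-isomorphic, then $R$ has a $K$-point.
\end{enumerate}
If $R$ is a finitely generated algebra, then $V,V'$ can be taken finite.
\end{theorem}

\begin{proof}
In general, take every $R_l$ to be~$R$. Then the functional of Lemma~\ref{lem:character} is a $K$-point. Exhaust the countably many tests by nonempty finite sets $\mathcal T_1\subseteq\mathcal T_2\subseteq\cdots$.

If $R$ is finitely generated, present it by finitely many relations of degree at most~$\Delta$, where $\Delta\ge1$. Let $R_l$ be the image of the polynomials of degree at most $2^l\Delta$. The values of~$\chi$ on the generators then satisfy the relations, and again define a $K$-point. There are finitely many tests, and we use a single set $\mathcal T_1$ containing them all.

Let $B_h$ be the product, over $a\in\mathcal T_h$, of the algebras of $K$-matrices of the same size as~$a$. It contains the subspaces
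\[
E=\{(\lambda(a))_{a\in\mathcal T_h}\mid\lambda\in R^*\},\qquad
E'=\{(\lambda(a^{-1}))_{a\in\mathcal T_h}\mid\lambda\in R^*\},
\]
where $R^*$ is the linear dual. The vector space underlying both $V$ and $V'$ is $\bigoplus_h(B_h\oplus B_h)$. For each~$h$, each of the following subspaces defines a mark that is constant for $t\ge0$ and the same in $V$ and~$V'$:
\begin{itemize}
\item the two copies of $B_h$, and the diagonal in $B_h\oplus B_h$;
\item the graph $\{(x,xb)\mid x\in B_h\}$, for each $b$ in a basis of~$B_h$;
\item the graph of the projection $B_{h+1}\to B_h$ between first copies, if $B_{h+1}$ is present.
\end{itemize}
In the first copy of each $B_h$ we add two more marks. With $p\ge0$ and zeroth powers equal to $K\cdot1$, they are
\[
\begin{array}{lcc}
&\text{first mark}&\text{second mark}\\[1ex]
\text{in }V:&\sum_{2p\le t}(E'E)^p&\sum_{2p+1\le t}E'(EE')^p\\[1ex]
\text{in }V':&\sum_{2p+1\le t}E(E'E)^p&\sum_{2p\le t}(EE')^p.
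\end{array}
\]
In the finitely generated case, replace every mark by the whole space for $t\ge C+1$. This makes $V,V'$ finite and does not affect either argument below.

(1) Let $\chi$ be an $L$-point. Then $u_h=(\chi(a))_{a\in\mathcal T_h}$ lies in~$E_L$, and its inverse $(\chi(a^{-1}))_a$ lies in~$E'_L$. Multiply both copies of each $(B_h)_L$ on the left by~$u_h$. This preserves the constant marks. It and its inverse raise the parameter of the other marks by at most~$1$.

(2) Let $\varphi$ be a $C$-isomorphism. It preserves each constant mark. So it acts on the two copies of $B_h$ by the same map, and this map commutes with right multiplication. It is therefore left multiplication by an invertible element~$u_h$, and $u_{h+1}$ projects to~$u_h$. Applying $\varphi$ to the first mark and $\varphi^{-1}$ to the second, both at $t=0$, gives
\[
u_h\in\sum_{2p+1\le C}E(E'E)^p,\qquad u_h^{-1}\in\sum_{2p+1\le C}E'(EE')^p.
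\]
Thus $u_h=(\xi(a))_{a\in\mathcal T_h}$ and $u_h^{-1}=(\zeta(a^{-1}))_{a\in\mathcal T_h}$ for formulas of degree~$C$.

We may take $\xi$ independent of~$h$. The conditions on it are linear equations in the values of the $\xi_p$ on bases, each involving finitely many unknowns. Every finite subsystem is solvable, so no linear combination of the equations reads $0=1$, and the whole system is solvable. The same holds for~$\zeta$. Lemma~\ref{lem:character} now gives a $K$-point.
\end{proof}

\subsection{Hardness of approximation}

\begin{corollary}\label{cor:np}
Fix a finite field $\F_q$ and a constant $C>1$. Given finite presentations of two modules over~$\cat R^2$, it is NP-hard to distinguish $\met(U,U')\le1$ from $\met(U,U')\ge C$.
\end{corollary}

\begin{proof}
We may assume that $C$ is an odd integer. Solvability over $\F_q$ of a system of quadratic equations $f_j(x)=0$ is NP-hard, since equations $x^2=x$ and $z=1-xy$ describe Boolean circuits. The algebra
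\[
R=\F_q[x,y]/(y_j^q-y_j-f_j(x))_j
\]
has an $\F_q$-point exactly when the system is solvable. Apply Theorem~\ref{thm:gap} with $\Delta=q$, and then the finite variant of~$\Phi$. If the system is solvable, the resulting modules are $1$-interleaved. If not, they are not $C$-interleaved.

The construction takes polynomial time. The monomials of degree less than~$q$ in each $y_j$ form a basis of~$R$, and reduction to this basis does not raise degrees. Since $q$ and $C$ are fixed, there are polynomially many tests, and they can be computed in polynomial time. The marks are then found by linear algebra. The modules are given by spaces of polynomial dimension on a grid of polynomial size, from which presentations are also found by linear algebra.
\end{proof}

\section{Degree zero}
\label{sec:zero}

By Proposition~\ref{prop:lower-zero}, we need two based spaces that are close linearly but far apart as sets. A ratio of~$3$ is known from Bjerkevik's examples~\cite{Bj21}, and Ali and Needham~\cite{AN} deduce from those examples that the interleaving distance on rectangle-decomposable modules is not intrinsic. We make the ratio unbounded. In this section $k$ is any field, $C$ is a positive integer, and $k^X$ is the vector space with basis~$X$.

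\subsection{A retraction}
Put $q=2C+1$, and choose $m$ with
\begin{equation}\label{eq:m}
2C(C+1)(1-1/q)^m<1.
\end{equation}
Let $G=(\Z/q)^m$, and let $\sigma$ be the cyclic shift on $k^{\Z/q}$. Define $N$ on $k^G$ by
\[
1-N=(1-\sigma)^{\otimes m}.
\]
Tensor powers of this kind are familiar from rank bounds on Sperner capacity~\cite{Blo}. We need two properties. First, $N$ sends $g\in G$ to a combination of elements $g+w$ with $w\in\{0,1\}^m$ and $w\ne0$. Second, $1-N$ has rank $(q-1)^m$, so $1-N=BA$ for some maps $A:k^G\to k^{G'}$ and $B:k^{G'}\to k^G$, where $|G'|=(q-1)^m$.

Define
\[
X=G^{2C},\qquad Y=\bigsqcup_{p=1}^{2C}G^{p-1}\times G'\times G^{2C-p},\qquad Z=\text{a second copy of }X.
\]
By~\eqref{eq:m},
\begin{equation}\label{eq:count}
(C+1)\,|Y|<|X|.
\end{equation}
Let $F=k^Y\oplus k^Z$. Define $\iota:k^X\to F$ to have component $N^{\otimes(p-1)}\otimes A\otimes1$ in the $p$-th part of~$k^Y$, and component $N^{\otimes2C}$ in~$k^Z$. Define $\rho:F\to k^X$ to be $1\otimes B\otimes1$ on the $p$-th part of~$k^Y$, and the identity on~$k^Z$. The composite telescopes:
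\[
\rho\iota=\sum_{p=1}^{2C}N^{\otimes(p-1)}\otimes(1-N)\otimes1+N^{\otimes2C}=1.
\]
Form a directed graph on $X\sqcup Y\sqcup Z$, with an arrow $u\to u'$ whenever $u'$ has nonzero coefficient in $\iota(u)$ or $\rho(u)$.

\begin{lemma}\label{lem:girth}
No closed directed walk of positive length at most $4C$ passes through~$Z$.
\end{lemma}

\begin{proof}
Such a walk would consist of at most $2C$ double steps from $X$ to~$X$. A double step through~$Z$ adds a nonzero vector of $\{0,1\}^m$ to each of the $2C$ coordinates. A double step through the $p$-th part of~$Y$ may do anything to coordinate~$p$, but adds a vector of $\{0,1\}^m$ to each of the others.

At most $2C-1$ double steps pass through~$Y$, so there is an index $p$ whose part of~$Y$ is never visited. The total change in that coordinate is a nonzero integer vector with entries between $0$ and $2C<q$. This is nonzero in~$G$, so the walk is not closed.
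\end{proof}

Put $D=2C+1$. For each vertex~$v$ define a height function $h_v(u)=\min(\dist(v,u),D)$, where $\dist$ is directed distance. Then $\iota$ and $\rho$ raise every height by at most~$1$. For $x\in X$ and $z\in Z$, Lemma~\ref{lem:girth} shows that $\dist(x,z)$ or $\dist(z,x)$ is at least~$D$. Taking $v=x$ or $v=z$, we get
\begin{equation}\label{eq:far}
|h_v(x)-h_v(z)|=D\quad\text{for some }v.
\end{equation}

\subsection{An isomorphism without a matching}
We complete the retraction to an isomorphism by a finite Eilenberg swindle, which carries the complement of $k^X$ to a place where all heights agree.

\begin{theorem}\label{thm:matching}
There are finite based marked spaces $V,V'$ over~$k$ that are $3$-isomorphic, such that every bijection between their bases changes some height by more than~$C$.
\end{theorem}

\begin{proof}
For $0\le s\le D$, let $F_s$ be a copy of~$F$ with heights $\max(h_v-s,0)$. The idempotent $\pi=\iota\rho$ raises these heights by at most~$2$. Give $\ker\pi$ any basis, with all heights $h_v$ equal to zero, as they are in~$F_D$. Introduce one more height~$h_*$, equal to $0$ on~$k^X$, to $s$ on~$F_s$, and to $D$ on $\ker\pi$. Put
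\[
V=k^X\oplus F_1\oplus\dots\oplus F_D\oplus\ker\pi,\qquad V'=F_0\oplus F_1\oplus\dots\oplus F_D.
\]
Each mark at parameter~$t$ is spanned by the basis vectors whose corresponding height is at most~$t$. Writing $\bar\pi=1-\pi$, define
\begin{align*}
\varphi(x,y_1,\dots,y_D,w)&=(\iota x+\bar\pi y_1,\ \pi y_1+\bar\pi y_2,\ \dots,\ \pi y_{D-1}+\bar\pi y_D,\ \pi y_D+w),\\
\psi(y_0,\dots,y_D)&=(\rho y_0,\ \bar\pi y_0+\pi y_1,\ \dots,\ \bar\pi y_{D-1}+\pi y_D,\ \bar\pi y_D).
\end{align*}
These maps are mutually inverse. Heights in adjacent copies of~$F$ differ by at most~$1$, so both maps raise every height by at most~$3$.

Suppose a bijection of bases changes all heights by at most~$C$. Considering~$h_*$, it sends each $x\in X$ into some $F_s$ with $s\le C$. It cannot send $x$ to a copy of an element of~$Z$, because by~\eqref{eq:far} some height would change by at least $D-s\ge C+1$. So it injects $X$ into $C+1$ copies of~$Y$, contradicting~\eqref{eq:count}.
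\end{proof}

Recall that an \emph{upset module} is equal to $k$, with identity maps, on a nonempty upward-closed set, and is zero elsewhere. The bottleneck distance $\met_B$ is the infimum of those $\eps$ for which the indecomposable summands can be partially matched in $\eps$-interleaved pairs, the unmatched summands being $\eps$-interleaved with zero.

\begin{corollary}\label{cor:upset}
Over any field and for every~$C$, there are finite direct sums $U,U'$ of finitely presented upset modules over~$\cat R^2$ with $\met(U,U')\le3$ and $\met_B(U,U')\ge C$.
\end{corollary}

\begin{proof}
Apply the finite variant of $\Phi$ to Theorem~\ref{thm:matching}. The result has one upset summand for each basis vector. No such summand is interleaved with zero, so an $\eps$-matching is a bijection of bases. Applying $\Psi$ to the matched pairs shows that it changes heights by at most~$\eps$.
\end{proof}

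\subsection{The classification}

\begin{theorem}[universality]\label{thm:main}
Let $n\ge1$ and $i\ge0$, and let $k$ be a field. If $k$ is prime and $i\ge1$, then $\met$ is $i$-universal on modules over~$\cat R^n$. Otherwise, for every~$C$ there are realizable modules $U,U'$ with $\met(U,U')\le1$ and $\delta_i(U,U')\ge C$.

For $n\ge2$ these modules can be taken pfd. They can be taken finitely presented if moreover $i=0$, or if $k$ has a finitely generated $k_0$-subalgebra with no $k_0$-point.
\end{theorem}

\begin{proof}
The first statement is Lesnick's, and is a case of Corollary~\ref{cor:optimal}. For the rest, we may assume that $C$ is an odd integer.

Let $i=0$. Apply Theorem~\ref{thm:matching} with $3C$ in place of~$C$. Propositions \ref{prop:encode} and~\ref{prop:lower-zero} give modules with $\met\le3$ and $\delta_0\ge3C$. Rescale $\R^n$ by a factor of~$1/3$.

Let $i\ge1$ and choose $\alpha\in k\setminus k_0$. The countable field $R=k_0(\alpha)$ has a $k$-point, but no $k_0$-point. Take $V,V'$ from Theorem~\ref{thm:gap} with $K=k_0$, and put $U=(\Phi V)_k$ and $U'=(\Phi V')_k$. Then $\met(U,U')\le1$ by Proposition~\ref{prop:encode}, and $\delta_i(U,U')\ge C$ by Proposition~\ref{prop:lower-field}. If $k$ has a finitely generated subalgebra with no $k_0$-point, use that subalgebra as~$R$.

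The finiteness assertions follow from Proposition~\ref{prop:encode}.
\end{proof}

\begin{remark*}
The condition on subalgebras holds for every field that contains an irrational algebraic number. It also holds for every non-prime field of characteristic~$p$, by way of $\F_p[\alpha,(\alpha^p-\alpha)^{-1}]$.

For $i\ge1$ the condition is necessary. Suppose it fails, as it does for $\Q(t)$. An $\eps$-interleaving over~$k$ between finitely presented $k_0$-modules $W,W'$ is a solution of a finite polynomial system over~$k_0$, and the solution can be specialized to~$k_0$. Thus $\met(W,W')=\met(W_k,W'_k)$, and Theorem~\ref{thm:exact} gives $\delta_i(W_k,W'_k)=\met(W_k,W'_k)$.
\end{remark*}

\section*{Closing Remarks}

The soft stability theorem holds for every functor, and for that reason it cannot take account of where a given functor came from. Homology over~$k$ factors through homology over~$k_0$, and in degree zero it factors through~$\pi_0$. Each factorization carries metric information that the interleaving distance over~$k$ loses, and no constant bounds the loss. In positive degree, and for pfd modules, working over the prime field recovers all of it.

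The converse in Section~\ref{sec:exact} makes full use of the discontinuous functions allowed in~\cite{BdSS}. We have not determined the optimal distance when the functions are required to be continuous. Nor have we determined how fast the ratios in Theorem~\ref{thm:main} and Corollary~\ref{cor:upset} can grow with the dimension of the modules.

\begin{thebibliography}{99}

\bibitem{AN}
M.~Ali and T.~Needham, \emph{Intrinsic interleaving distance on the space of rectangle-decomposable persistence modules}, arXiv:2612.04235.

\bibitem{ANSZ}
M.~Ali, T.~Needham, A.~Stefanou and L.~Zhou, \emph{On the Hausdorff stability of barcodes over posets}, arXiv:2601.16947.

\bibitem{BBS}
U.~Bauer, T.~Br\"ustle and L.~Scoccola, \emph{An algebraic introduction to persistence}, arXiv:2604.07022.

\bibitem{Bj21}
H.~B. Bjerkevik, \emph{On the stability of interval decomposable persistence modules}, Discrete Comput. Geom. \textbf{66} (2021).

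\bibitem{Bj25}
H.~B. Bjerkevik, \emph{Stabilizing decomposition of multiparameter persistence modules}, Found. Comput. Math. (2025); arXiv:2305.15550.

\bibitem{BB}
H.~B. Bjerkevik and M.~B. Botnan, \emph{Computational complexity of the interleaving distance}, SoCG 2018, LIPIcs \textbf{99}, article 13.

\bibitem{BBK}
H.~B. Bjerkevik, M.~B. Botnan and M.~Kerber, \emph{Computing the interleaving distance is NP-hard}, Found. Comput. Math. \textbf{20} (2020); arXiv:1811.09165.

\bibitem{Blo}
A.~Blokhuis, \emph{On the Sperner capacity of the cyclic triangle}, J. Algebraic Combin. \textbf{2} (1993).

\bibitem{BCB}
M.~B. Botnan and W.~Crawley-Boevey, \emph{Decomposition of persistence modules}, Proc. Amer. Math. Soc. \textbf{148} (2020).

\bibitem{BK}
A.~K. Bousfield and D.~M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. \textbf{304}, Springer, 1972.

\bibitem{BdSN}
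P.~Bubenik, V.~de~Silva and V.~Nanda, \emph{Higher interpolation and extension for persistence modules}, SIAM J. Appl. Algebra Geom. \textbf{1} (2017); arXiv:1603.07406.

\bibitem{BdSS}
P.~Bubenik, V.~de~Silva and J.~Scott, \emph{Metrics for generalized persistence modules}, Found. Comput. Math. \textbf{15} (2015); arXiv:1312.3829.

\bibitem{BdSS2}
P.~Bubenik, V.~de~Silva and J.~Scott, \emph{Interleaving and Gromov--Hausdorff distance}, arXiv:1707.06288.

\bibitem{CZ}
G.~Carlsson and A.~Zomorodian, \emph{The theory of multidimensional persistence}, Discrete Comput. Geom. \textbf{42} (2009).

\bibitem{CEH}
D.~Cohen-Steiner, H.~Edelsbrunner and J.~Harer, \emph{Stability of persistence diagrams}, Discrete Comput. Geom. \textbf{37} (2007).

\bibitem{CQ}
J.~Cuntz and D.~Quillen, \emph{Algebra extensions and nonsingularity}, J. Amer. Math. Soc. \textbf{8} (1995).

\bibitem{dFL}
M.~d'Amico, P.~Frosini and C.~Landi, \emph{Natural pseudo-distance and optimal matching between reduced size functions}, Acta Appl. Math. \textbf{109} (2010).

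\bibitem{Les}
M.~Lesnick, \emph{The theory of the interleaving distance on multidimensional persistence modules}, Found. Comput. Math. \textbf{15} (2015); arXiv:1106.5305.

\end{thebibliography}

\end{document}
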